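# Zero schemes and the equivariant cohomology of singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hausel and Rychlewicz identified the spectrum of equivariant cohomology with the zero scheme of a vector field, assuming that the variety is smooth, the group is principally paired and the action is regular. We prove a theorem which needs none of these assumptions. For any linear action of a connected linear algebraic group on a projective variety, contraction with the vector fields of the action assembles the Du Bois complexes into a complex supported on the zero scheme. Its hypercohomology recovers the whole equivariant cohomology ring, including the odd and the impure classes. The same holds for open varieties, with logarithmic forms.

We deduce a Carrell–Lieberman vanishing theorem for additive group actions on singular varieties. We also show that the Hausel–Rychlewicz theorem holds for the reduced zero scheme under a local condition, satisfied by all toroidal and quotient singularities.

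## 1. Introduction

A vector field often remembers much of the topology of the space on which it lives. The Poincaré–Hopf theorem finds the Euler characteristic at its zeros, and Bott's residue formula [Bo] finds the Chern numbers there. Carrell and Lieberman [CL1, CL2] reached the cohomology ring. For a vector field with a finite nonempty zero scheme $Z$ on a smooth projective variety $X$, they showed that:

1. $H^q(X,\Omega^p)=0$ for $p\ne q$;
2. $H^*(X)$ is the associated graded ring of a filtration on $\mathbb C[Z]$.

Akyildiz and Carrell [AC] removed the filtration when the vector field comes from the Borel subgroup $B_2\subset \mathrm{SL}_2$. Brion and Carrell [BC] realised the spectrum of $\mathbb C^\times$-equivariant cohomology as a deformation of $Z$. Hausel and Rychlewicz [HR] extended this to regular actions of principally paired groups, where the zero scheme is taken over a Kostant section. Rychlewicz [R1, R2] then weakened regularity to a dimension condition which covers spherical varieties.

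The singular case was taken up by Akyildiz, Carrell and Lieberman [ACL], and later in [Ca, BC, CK, HR, R1, R2]. These results assume an embedding into a smooth variety with a regular action, and they describe the part of cohomology generated by Chern classes. Other classes do occur. The discriminant surface in $\mathbb P^3$ has one in degree two [R1, §6.1], and we show in Example 5.5 that there can be odd cohomology. Our aim is to find all of the cohomology on the zero scheme.

Let $H$ be a connected linear algebraic group with Lie algebra $\mathfrak h$. Put $\mathfrak c=\operatorname{Spec}H^*_H$, and let $\chi:\mathfrak h\to\mathfrak c$ be the characteristic map. Let $Y$ be a projective $H$-variety.

**Definition 1.1.** Let $S$ be an affine scheme of finite type with a morphism $S\to\mathfrak h$. The action gives a family of vector fields $V_S$ on $Y$, with zero scheme $\mathcal Z_S\subset S\times Y$. Choose an equivariant semi-simplicial resolution $\varepsilon:Y_\bullet\to Y$ and put
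$$\mathcal K_S(Y)=R\varepsilon_*\Big[\cdots\to\mathcal O_S\boxtimes\Omega^2_{Y_\bullet}\to\mathcal O_S\boxtimes\Omega^1_{Y_\bullet}\to\mathcal O_{S\times Y_\bullet}\Big].$$
The differential is contraction with $V_S$, and the last term is in degree $0$.

The cohomology sheaves $\mathcal H^j$ of this complex are coherent sheaves on $\mathcal Z_S$. If $Y$ and $S$ are smooth and $\dim\mathcal Z_S=\dim S$, the complex is just $\mathcal O_{\mathcal Z_S}$. Here is the main result.

**Theorem 1.2.** Let $H$ be any connected linear algebraic group and $Y$ any projective $H$-variety. If $S$ is flat over $\mathfrak c$, there is an isomorphism of $\mathbb C[S]$-algebras
$$\rho:\ H^*_H(Y)\otimes_{H^*_H}\mathbb C[S]\ \xrightarrow{\ \cong\ }\ \mathbb H^*(S\times Y,\mathcal K_S(Y)).$$
It sends the summand of $H^k_H(Y)$ of Hodge degree $p$ to degree $k-2p$.

One may take for $S$ the whole Lie algebra, a Kostant section, or a single point if $H$ is unipotent. The second choice gives the following.

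**Theorem 1.3.** Let $H$ be principally paired, with Kostant section $\mathcal S$, and let $Y$ be any projective $H$-variety. There is a commutative diagram of rings
$$\begin{array}{ccc}H^*_H(Y)&\xrightarrow{\ \cong\ }&\mathbb H^*(\mathcal S\times Y,\mathcal K_{\mathcal S}(Y))\\ \uparrow&&\uparrow\\ H^*_H&\xrightarrow{\ \cong\ }&\mathbb C[\mathcal S].\end{array}$$
The degree on the left is the sum of the degree and the $\mathbb C^\times$-weight on the right. If the action is regular, then $\mathcal Z_{\mathcal S}$ is finite over $\mathcal S$ and $H^*_H(Y)\cong\bigoplus_j\Gamma(\mathcal Z_{\mathcal S},\mathcal H^j)$.

The complex $\mathcal K_S(Y)$ is built from the Du Bois complexes $\underline\Omega^p_Y$, so local vanishing theorems become global statements. Put
$$a(Y)=\max\{q-p:\ \mathcal H^q(\underline\Omega^p_Y)\ne0\}.$$

**Theorem 1.4.** Let $Y$ be a projective $\mathbb G_a$-variety, with generating vector field $V$ and fixed locus of dimension $d$.

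1. Every Hodge type $(p,q)$ occurring in $H^k(Y)$ satisfies $p,q\ge\frac12\big(k-d-a(Y)\big)$.
2. Suppose $d=a(Y)=0$. Then the odd cohomology of $Y$ vanishes and $H^{2p}(Y)$ is pure of type $(p,p)$. The condition $a(Y)=0$ holds for toroidal singularities, for quotient singularities, and for Du Bois singularities in dimension at most three.
3. If $d=0$ and the singularities are toroidal or quotient, then $H^*(Y)\cong\Gamma(Y,\mathcal O_Y/\iota_V\Omega^{[1]}_Y)$ as rings, where $\Omega^{[1]}_Y$ is the sheaf of reflexive $1$-forms.

Under a slightly stronger local condition, the complex reduces to the structure sheaf of the reduced zero scheme.

**Theorem 1.5.** Let a principally paired group $H$ act regularly on a projective $H$-variety $Y$. Assume that
$$Y\text{ is seminormal, and }\ \mathcal H^q(\underline\Omega^p_Y)=0\ \text{ for all } q\ge\max(p,1).\tag{$*$}$$
Then $Y$ is equivariantly formal and
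$$(\mathcal Z_{\mathcal S})_{\rm red}\cong\operatorname{Spec}H^*_H(Y),$$
$\mathbb C^\times$-equivariantly over $\mathcal S\cong\mathfrak c$. Condition $(*)$ holds for toroidal singularities, for quotient singularities, and for Du Bois surfaces.

No smooth ambient variety with a regular action is needed here, and nothing is assumed about the global cohomology of $Y$.

The proof starts from the algebraic Cartan model. For reductive groups on smooth varieties this model appears in Teleman's work [Te, §7]. For tori it was related to zero schemes by Carrell, Kaveh and Puppe [CKP]. We prove the version we need, with logarithmic poles, in Section 4.1. The descent technique is that of Deligne [D2] and Du Bois [DB]. To reach a nonreductive $H$, we induce the action to a reductive group, form the logarithmic Cartan model of the resulting open variety, and restrict it back to $S\times Y_\bullet$.

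Section 2 collects the background, and Section 3 describes the local structure of $\mathcal K_S(Y)$. Section 4 proves Theorem 1.2 and extends it to open varieties. Section 5 proves the other three theorems and gives examples. Section 6 lists open problems.

## 2. Background material

### 2.1. Notation

We work over $\mathbb C$, and cohomology has complex coefficients. Varieties are reduced and quasi-projective, possibly reducible. A *projective $H$-variety* is a closed invariant subvariety of the projective space of a representation of $H$. Every action on a normal projective variety is of this form [Su].

Let $L$ be the quotient of $H$ by its unipotent radical, with Lie algebra $\mathfrak l$. Then $H^*_H=\mathbb C[\mathfrak l]^L$. The map $\chi$ is the composite $\mathfrak h\to\mathfrak l\to\mathfrak c$, and it is flat [Kos].

### 2.2. Equivariant cohomology and its Hodge structure

**Lemma 2.1.** There is a closed embedding $H\subset G=\prod_i\mathrm{GL}(E_i)$ for which the map $\mathbb C[\mathfrak g]^G=H^*_G\to H^*_H$ is surjective. Its composite with $\chi^*$ is restriction of functions to $\mathfrak h$.

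*Proof.* The ring $\mathbb C[\mathfrak l]^L$ is spanned by the functions $\xi\mapsto\operatorname{tr}_E(\xi^k)$, where $E$ runs over the representations of $L$. Take finitely many $E$ whose traces generate this ring, and add a faithful representation of $H$. The unipotent radical acts trivially on the composition factors of any representation. So characteristic polynomials factor through $\mathfrak l$, which gives the second claim. ∎

We fix this embedding. Let $U=U_m$ be the open subset of $M_m=\bigoplus_i\operatorname{Hom}(\mathbb C^m,E_i)$ consisting of tuples of surjections. The group $G$ acts freely on $U$, and the quotient is a product of Grassmannians. The codimension of $M_m\setminus U$ tends to infinity with $m$. For $m\gg k$ we have
$$H^k_H(Y)=H^k((U\times Y)/H),$$
and this gives equivariant cohomology its mixed Hodge structure.

Deligne's splitting of a mixed Hodge structure is functorial and compatible with tensor products [PS, §3.1]. It therefore identifies the ring $H^*_H(Y)$ with its associated graded ring for the Hodge filtration. We write $H^{k;p}_H(Y)$ for the summand corresponding to $\operatorname{gr}_F^pH^k_H(Y)$, and call $p$ its *Hodge degree*. By Lemma 2.1, $H^{2p}_H$ has type $(p,p)$.

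**Lemma 2.2.** Let $X$ be a smooth projective $H$-variety. Every basis of $H^*(X)$ adapted to the Hodge decomposition lifts to elements of the summands $H^{k;p}_H(X)$, and these form a basis over $H^*_H$. The group $H^k_H(X)$ is pure of weight $k$.

*Proof.* The map $(U\times X)/H\to U/H$ is smooth and projective, and it has trivial monodromy because $H$ is connected. Its Leray spectral sequence degenerates [D1]. So restriction to $H^*(X)$ is surjective, and each basis element has a lift of the same type in Deligne's splitting. Both claims follow from the Leray–Hirsch theorem. ∎

### 2.3. Kostant sections

Following [HR], the group $H$ is *principally paired* if there is a homomorphism $B_2\to H$ taking the standard generators of the Lie algebra to a regular nilpotent $e$ and an element $h$ with $[h,e]=2e$. Let $\lambda$ be the cocharacter generated by $h$.

The *Kostant section* is an affine subspace $\mathcal S\subset\mathfrak h$ through $e$ on which $\chi$ is an isomorphism. It is preserved by the action $t\cdot v=t^{-2}\operatorname{Ad}_{\lambda(t)}v$, which contracts it to $e$ as $t\to\infty$. See [HR] and [R1, §3.3]. We let $\mathbb C^\times$ act on $Y$ through $\lambda$. An action of $H$ is *regular* if $e$ has finitely many zeros.

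### 2.4. Resolutions and Du Bois complexes

By an *equivariant resolution* of $Y$ we mean an augmented semi-simplicial $H$-variety $\varepsilon:Y_\bullet\to Y$ with the following properties:

- each $Y_n$ is smooth and projective over $Y$, and is empty for large $n$;
- $\mathbb C_Y\cong R\varepsilon_*\mathbb C_{Y_\bullet}$;
- $R\varepsilon_*\Omega^p_{Y_\bullet}$ is the Du Bois complex $\underline\Omega^p_Y$ for every $p$.

Cubical hyperresolutions give such objects [GNPP, I and V; PS, §5.2 and §7.3]. Their construction uses closures of graphs, resolutions, and the loci where these are not isomorphisms. All of these can be taken invariant, by functorial resolution [Kol, §3.9]. Our results hold for every choice of $Y_\bullet$.

The map $(U\times Y_\bullet)/H\to(U\times Y)/H$ is locally the product of $\varepsilon$ with an identity map. Hence $H^*_H(Y)=H^*_H(Y_\bullet)$ as mixed Hodge structures. By Lemma 2.2 and the spectral sequence of $Y_\bullet$,
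$$H^k_H(Y)\text{ has weights }\le k\text{ when }Y\text{ is projective}.\tag{2.1}$$

We use the following standard facts [DB; GNPP, V; PS, §7.3].

- **(D1)** $\mathcal H^q(\underline\Omega^p_Y)=0$ for $p+q>\dim Y$.
- **(D2)** In the analytic topology, there is a spectral sequence $E_1^{p,q}=\mathcal H^q(\underline\Omega^p_Y)$ converging to $\mathbb C_Y$.
- **(D3)** $\mathcal H^0(\underline\Omega^0_Y)$ is the structure sheaf of the seminormalisation.
- **(D4)** For toroidal or quotient singularities, $\underline\Omega^p_Y$ is the sheaf $\Omega_Y^{[p]}$ of reflexive forms.

The variety is *Du Bois* if $\underline\Omega^0_Y\cong\mathcal O_Y$. Log canonical singularities are Du Bois [KK].

## 3. Koszul complexes on singular varieties

For a smooth $H$-variety $X$, let
$$K_S(X)=\bigoplus_p\mathcal O_S\boxtimes\Omega^p_X[p],$$
with the differential $\iota$ given by contraction with $V_S$. This is a sheaf of graded-commutative differential algebras, functorial for equivariant maps. Thus $\mathcal K_S(Y)=R\varepsilon_*K_S(Y_\bullet)$, and its hypercohomology is a ring.

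If $D\subset X$ is an invariant simple normal crossing divisor, then $V_S$ is tangent to $D$. So we can also form $K_S(X,D)$, using $\Omega^p_X(\log D)$.

For any $Y$, the ideal of $\mathcal Z_S$ is generated by the functions $V_S(f)$, where $f$ is a local function on $Y$.

**Proposition 3.1.** Let $\mathcal H^j$ be the cohomology sheaves of $\mathcal K_S(Y)$.

1. The complex has a finite increasing filtration with graded pieces $\mathcal O_S\boxtimes\underline\Omega^p_Y[p]$. In particular, $\mathcal H^j=0$ for $j>a(Y)$.
2. Each $\mathcal H^j$ is a coherent $\mathcal O_{\mathcal Z_S}$-module.
3. The kernel of the unit map $\mathcal O_{\mathcal Z_S}\to\mathcal H^0$ is nilpotent.

*Proof.* The forms of degree at most $p$ make up a subcomplex. This gives (1) and coherence.

For a local function $f$ on $Y$, the forms $\varepsilon^*df$ on the $Y_n$ are compatible with the face maps, and
$$\iota(\varepsilon^*df\wedge\omega)+\varepsilon^*df\wedge\iota\omega=V_S(f)\,\omega .$$
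So multiplication by $V_S(f)$ is null-homotopic. This proves (2).

Let $(s,y)$ be a closed point of $\mathcal Z_S$, and let $\xi\in\mathfrak h$ be the image of $s$. The smallest closed subgroup whose Lie algebra contains $\xi$ is connected and commutative, and it fixes $y$. By the Borel fixed point theorem, it fixes a point $y_0\in Y_0$ above $y$. Evaluation of functions at $(s,y_0)$ is then a map of complexes $K_S(Y_0)\to\mathbb C$. It induces a map $\mathcal H^0_{(s,y)}\to\mathbb C$ whose composite with the unit map is evaluation at $(s,y)$. So the kernel in (3) lies in every maximal ideal. ∎

If $\mathcal Z_S$ is affine, (2) gives
$$\mathbb H^j(S\times Y,\mathcal K_S(Y))=\Gamma(\mathcal Z_S,\mathcal H^j).\tag{3.1}$$

## 4. The main theorem

### 4.1. Products of general linear groups

Let $\overline X_\bullet$ be a semi-simplicial smooth projective $G$-variety of finite length. Let $B_n\subset\overline X_n$ be invariant simple normal crossing divisors whose complements form a semi-simplicial variety $X_\bullet$.

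We regard $K_{\mathfrak g}(\overline X_\bullet,B_\bullet)$ as the complex $\mathbb C[\mathfrak g]\otimes\Omega^\bullet(\log B)$ on $\overline X_\bullet$. Give the term $\operatorname{Sym}^i\mathfrak g^*\otimes\Omega^{p-i}(\log B)$ Hodge degree $p$. The differential preserves this degree.

**Proposition 4.1.** There is an isomorphism of $H^*_G$-algebras
$$H^*_G(X_\bullet)\cong\mathbb H^*\big(\overline X_\bullet,K_{\mathfrak g}(\overline X_\bullet,B_\bullet)\big)^G .$$
It takes $H_G^{k;p}$ to the part of degree $k-2p$ and Hodge degree $p$. Evaluation at $0\in\mathfrak g$ corresponds to restriction to ordinary cohomology.

*Proof.* Put $\overline X^U_\bullet=(U\times\overline X_\bullet)/G$. Its terms are smooth and projective, and they compactify $(U\times X_\bullet)/G$ with normal crossing boundary. Deligne's degeneration theorem [D2, III, §8.1; PS, §5.3] gives, for $m\gg k$, multiplicative isomorphisms
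$$H^{k;p}_G(X_\bullet)\cong\mathbb H^{k-p}\big(\overline X^U_\bullet,\Omega^p(\log)\big).\tag{4.1}$$

Let $\pi:U\times\overline X_\bullet\to\overline X^U_\bullet$ be the quotient map. The action is free, so there is an exact sequence of vector bundles
$$0\to\pi^*\Omega^1(\log)\to\Omega^1_{U\times\overline X_\bullet}(\log)\to\mathfrak g^*\otimes\mathcal O\to0.\tag{4.2}$$
A local splitting writes $K_{\mathfrak g}(U\times\overline X_\bullet,U\times B_\bullet)$ as the tensor product of $\bigoplus_p\pi^*\Omega^p(\log)[p]$ with the Koszul complex $\operatorname{Sym}\mathfrak g^*\otimes\bigwedge\mathfrak g^*$. The latter resolves $\mathbb C$. Hence the inclusion of algebras
$$\bigoplus_p\pi^*\Omega^p(\log)[p]\longrightarrow K_{\mathfrak g}(U\times\overline X_\bullet,U\times B_\bullet)$$
is a quasi-isomorphism. Since $G$ is reductive, the invariant hypercohomology of the target is the right side of (4.1).

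It remains to show that pullback from $\overline X_\bullet$ to $U\times\overline X_\bullet$ is an isomorphism on invariant hypercohomology, in any fixed bidegree and for large $m$. Filter by the simplicial and polynomial degrees. It is then enough to treat the maps
$$\big(\operatorname{Sym}^i\mathfrak g^*\otimes H^s(\overline X_n,\Omega^b(\log))\big)^G\to\big(\operatorname{Sym}^i\mathfrak g^*\otimes H^s(U\times\overline X_n,\Omega^b(\log))\big)^G$$
for bounded $s$.

For large $m$ we may replace $U$ by $M_m$, because its complement has large codimension. By the Künneth formula, the cohomology on the right is then
$$\bigoplus_c\Gamma(M_m,\Omega^c)\otimes H^s(\overline X_n,\Omega^{b-c}(\log)).$$
Consider the scalars $\mathbb C^\times\subset G$. They act trivially on $\mathfrak g^*$. They act trivially on the second factor, which is a graded piece of $H^*(X_n)$. On the forms on $M_m$, their only invariants are the constants. So the map is an isomorphism.

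These isomorphisms are compatible with increasing $m$. Restricting to $0\in\mathfrak g$ and to a point of $U$ proves the last assertion.

Finally, let $X_\bullet$ be a point. The extension class of (4.2) is the Atiyah class. So our isomorphism is the Chern–Weil map [At], up to a factor $c^p$ in Hodge degree $p$ for a constant $c\neq0$. We rescale by this factor. Linearity over $H^*_G$ now follows by pulling back from the point. ∎

### 4.2. The homomorphism $\rho$

Let $Y_\bullet\to Y$ be an equivariant resolution, and put $X_n=G\times^HY_n$. These are smooth quasi-projective $G$-varieties, and
$$H^*_G(X_\bullet)=H^*_H(Y_\bullet)=H^*_H(Y).$$

We compactify them by induction on $n$. Choose an equivariant projective completion of $X_n$ [Su]. Using the face maps, take the closure of $X_n$ in the product of this completion with $(\overline X_{n-1})^{n+1}$. Resolve equivariantly, without changing $X_n$, so that the boundary has simple normal crossings. The face maps extend, and their identities hold by density. We obtain $(\overline X_\bullet,B_\bullet)$ as in Section 4.1.

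The inclusion $Y_\bullet\subset X_\bullet$ of the fibre over $1\in G/H$ is $H$-equivariant and misses the boundary. Pullback along $S\times Y_\bullet\to\mathfrak g\times\overline X_\bullet$ is therefore a map of differential algebras. With Proposition 4.1, it gives a ring homomorphism
$$H^*_H(Y)\to\mathbb H^*(S\times Y,\mathcal K_S(Y)).$$
This map is linear over $\mathbb C[\mathfrak g]^G$. By Lemma 2.1 it is linear over $H^*_H$, which acts on the target through $\chi$. We define $\rho$ as its $\mathbb C[S]$-linear extension. It has the degrees stated in Theorem 1.2.

### 4.3. Smooth varieties

**Proposition 4.2.** If $Y=Y_\bullet$ is smooth and projective, then $\rho$ is an isomorphism for every $S$.

*Proof.* Let $K^{\le p}\subset K_S(Y)$ be the subcomplex of forms of degree at most $p$. Then
$$\mathbb H^j(K^{\le p}/K^{\le p-1})=\mathbb C[S]\otimes H^{p+j}(Y,\Omega^p).$$
Choose a basis $(b_i)$ of $H^*_H(Y)$ over $H^*_H$ as in Lemma 2.2.

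Let $b_i$ have Hodge degree $p$. The part of $K_{\mathfrak g}$ of Hodge degree $p$ involves only forms of degree at most $p$. So $\rho(b_i)$ lifts to $\mathbb H^*(K^{\le p})$. The $p$-forms in that part have polynomial degree zero. By the last assertion of Proposition 4.1, the image of the lift in $\mathbb H^*(K^{\le p}/K^{\le p-1})$ is $1\otimes\bar b_i$, where $\bar b_i$ is the restriction of $b_i$ to $H^*(Y)$.

These images form a $\mathbb C[S]$-basis. Hence all connecting maps of the filtration vanish. By induction on $p$, the lifts of the $\rho(b_i)$ of Hodge degree at most $p$ form a basis of $\mathbb H^*(K^{\le p})$. For $p=\dim Y$, this is the claim. ∎

### 4.4. Proof of isomorphism

*Proof of Theorem 1.2.* Filter both complexes of Section 4.2 by simplicial degree, and take $G$-invariants on the side of $\overline X_\bullet$. We get a map between two spectral sequences with finitely many columns:
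$$E_1^n=H^*_H(Y_n)\ \Longrightarrow\ H^*_H(Y),$$
$${}'E_1^n=\mathbb H^*(S\times Y_n,K_S(Y_n))\ \Longrightarrow\ \mathbb H^*(S\times Y,\mathcal K_S(Y)).$$

The first is a spectral sequence of $\mathbb C[\mathfrak g]^G$-modules. On its first page and on its abutment, this ring acts through its quotient $H^*_H$. So it is a spectral sequence of $H^*_H$-modules.

Since $\mathbb C[S]$ is flat over $H^*_H$, we may tensor the first spectral sequence with it. The resulting map to $'E$ is an isomorphism on the first page, by Proposition 4.2 applied to each $Y_n$. It is therefore an isomorphism on the abutments, where it equals $\rho$. ∎

### 4.5. Open varieties

Let $Y^\circ\subset Y$ be an invariant open subset. Take an equivariant resolution of $Y^\circ$. Complete it by the procedure of Section 4.2 to smooth projective varieties $Y_\bullet$ mapping to $Y$, with boundary divisors $D_\bullet$. Put
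$$\mathcal K_S(Y^\circ\subset Y)=R\varepsilon_*K_S(Y_\bullet,D_\bullet).$$
The homotopy in Proposition 3.1 shows that this complex is also supported on the zero scheme of $Y$.

**Theorem 4.3.** If $S$ is flat over $\mathfrak c$, there is an isomorphism of $\mathbb C[S]$-algebras
$$H^*_H(Y^\circ)\otimes_{H^*_H}\mathbb C[S]\cong\mathbb H^*\big(S\times Y,\mathcal K_S(Y^\circ\subset Y)\big).$$

*Proof.* In Section 4.2, arrange that the boundary of $\overline X_n$ together with the closure of $G\times^HD_n$ has simple normal crossings. Apply Proposition 4.1 to this divisor, and define $\rho$ by restriction as before. Section 4.4 reduces the claim to a single smooth pair $(Y,D)$.

We induct on the number of components of $D$, starting from Proposition 4.2. Write $D=D'+D_1$ with $D_1$ irreducible. Residue along $D_1$ anticommutes with $\iota$, which gives an exact sequence of complexes
$$0\to K_S(Y,D')\to K_S(Y,D)\to K_S(D_1,D'|_{D_1})[1]\to0 .$$
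It receives a map from the residue sequence along the closure of $G\times^HD_1$. The $G$-invariant long exact sequence of the latter consists of $H^*_H$-modules, and it stays exact after tensoring with $\mathbb C[S]$. The five lemma completes the induction. ∎

## 5. Vector fields with small zero schemes

### 5.1. Kostant sections

*Proof of Theorem 1.3.* The map $\mathcal S\to\mathfrak c$ is an isomorphism, so Theorem 1.2 gives the diagram.

Let $t\in\mathbb C^\times$ act on $K_{\mathfrak g}$ by $\lambda(t)\in G$, multiplied by $t^{2p}$ in Hodge degree $p$. This induces the action on $K_{\mathcal S}$ which covers the action of Section 2.3 on $\mathcal S\times Y$. A $G$-invariant class of Hodge degree $p$ has weight $2p$. Thus $H^{k;p}_H(Y)$ has weight $2p$ and degree $k-2p$, and the two add up to $k$.

The set of points of $\mathcal S$ over which $\mathcal Z_{\mathcal S}$ has an infinite fibre is closed and $\mathbb C^\times$-stable. If it is nonempty, it contains $e$. For a regular action it is therefore empty, and the proper map $\mathcal Z_{\mathcal S}\to\mathcal S$ is finite. Now apply (3.1). ∎

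**Remark 5.1.** If $Y$ is smooth and $\dim\mathcal Z_{\mathcal S}=\dim\mathcal S$, then $K_{\mathcal S}(Y)$ resolves $\mathcal O_{\mathcal Z_{\mathcal S}}$. Its hypercohomology vanishes in negative degrees, hence also in positive degrees by purity and Hodge symmetry. So $H^*_H(Y)\cong\mathbb C[\mathcal Z_{\mathcal S}]$. This recovers the isomorphisms of [HR] and [R1, §6.2].

### 5.2. Purity

The vanishing proved in the next lemma is a special case of one in [PSV].

**Lemma 5.2.** Condition $(*)$ holds for toroidal singularities, for quotient singularities, and for Du Bois varieties of dimension at most two. Du Bois varieties of dimension three have $a(Y)=0$.

*Proof.* The first two cases follow from (D4).

Let $Y$ be Du Bois of dimension at most $n$, where $n\in\{2,3\}$. Consider $E_1^{1,n-1}$ in the spectral sequence (D2). All differentials leaving it vanish by (D1). The only differential entering it comes from $\mathcal H^{n-1}(\underline\Omega^0_Y)=0$. The abutment is zero in degree $n$, so $\mathcal H^{n-1}(\underline\Omega^1_Y)=0$. All the other sheaves in question vanish by (D1) or by the Du Bois condition, and seminormality follows from (D3). ∎

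*Proof of Theorem 1.4.* Apply Theorem 1.2 with $H=\mathbb G_a$ and with $S$ the point of $\mathfrak h$ given by $V$. Here $\mathfrak c$ is a point, so flatness is automatic. We get
$$H^*(Y)\cong\mathbb H^*(Y,\mathcal K_S(Y)).$$

By Proposition 3.1, the sheaves $\mathcal H^j$ vanish for $j>a(Y)$, and their supports have dimension at most $d$. So the hypercohomology vanishes in degrees above $d+a(Y)$. A Hodge type $(p,q)$ in $H^k(Y)$ therefore satisfies $k-2p\le d+a(Y)$. The same bound holds for $q$, by symmetry of Hodge numbers. This proves (1).

Since $Y$ is projective, we also have $p+q\le k$. If $d=a(Y)=0$, this forces $p=q=k/2$. With Lemma 5.2, this proves (2).

Under the assumptions of (3), all of $H^*(Y)$ lies in degree $j=0$. By (D4) and Proposition 3.1(1), the sheaf $\mathcal H^0$ is the cokernel of a map $\Omega^{[1]}_Y\to\mathcal O_Y$. This map is $\iota_V$ on the smooth locus, and hence everywhere. Now (3) follows from (3.1). ∎

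**Remark 5.3.** The theorem is special to the additive group. The toric threefold whose fan is spanned by the faces of a cube has a $\mathbb C^\times$-action with finitely many fixed points, and yet $b_3=2$.

### 5.3. The zero scheme as the spectrum of equivariant cohomology

*Proof of Theorem 1.5.* Write $\mathcal Z=\mathcal Z_{\mathcal S}$. It is affine by Theorem 1.3.

Condition $(*)$ gives $a(Y)=0$, so $\mathcal H^j=0$ for $j>0$. Every Hodge type $(p,q)$ in $H^k_H(Y)$ therefore has $p,q\ge k/2$. By (2.1), $p=q=k/2$. Hence
$$H^*_H(Y)\cong\Gamma(\mathcal Z,\mathcal H^0),$$
and degree on the left equals weight on the right.

In the spectral sequence of Proposition 3.1(1), the terms of total degree zero are $\mathcal O_{\mathcal S}\boxtimes\mathcal H^p(\underline\Omega^p_Y)$. By $(*)$ and (D3), the only nonzero one is $\mathcal O_{\mathcal S\times Y}$. So the unit map
$$\mathbb C[\mathcal Z]\to H^*_H(Y)$$
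is surjective. Its kernel is nilpotent by Proposition 3.1(3). It remains to show that $H^*_H(Y)$ is reduced.

Apply Theorem 1.4 to the additive group generated by $e$. It shows that $Y$ has no odd cohomology, so $Y$ is equivariantly formal.

Let $T$ be a maximal torus containing the image of $\lambda$. For small $s\neq0$, the element $e+sh$ has finitely many zeros, by semicontinuity. It is conjugate to $sh$, so $Y^T$ is finite. Formality and localisation give inclusions
$$H^*_H(Y)\subset H^*_T(Y)\subset H^*_T(Y^T).$$
The last ring is a product of polynomial rings, so $H^*_H(Y)$ is reduced. The final assertion of the theorem is part of Lemma 5.2. ∎

### 5.4. Examples and comments

**Example 5.4.** Let $Y\subset\mathbb P^3$ be the discriminant surface of binary cubics, with its $\mathrm{SL}_2$-action. The map $\nu:\mathbb P^1\times\mathbb P^1\to Y$ given by $(f,g)\mapsto f^2g$ is finite and bijective. It is thus the seminormalisation, and it can serve as $Y_\bullet$.

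Then $\mathcal K_{\mathcal S}(Y)$ is the direct image of the structure sheaf of the zero scheme of $\mathbb P^1\times\mathbb P^1$. The class of degree two missed in [R1, §6.1] is a function on that zero scheme which does not descend to $Y$.

**Example 5.5.** Without a local condition, regular actions allow very general Hodge structures. Let $M$ be a smooth connected projective variety of dimension $r\ge1$, with a very ample line bundle $A$. Let $C=\operatorname{Spec}\bigoplus_{k\ge0}H^0(M,A^k)$ be the cone, and put $n=r+2$.

Choose sections $a_k\in H^0(M,A^k)$, for $2\le k\le n$, with no common zero. Then
$$(s,c)\longmapsto(x-s)^n+\sum_{k=2}^na_k(c)(x-s)^{n-k}$$
is a finite $B_2$-equivariant map from $\mathbb A^1\times C$ onto the space $\mathbb A^n\subset\mathbb P^n$ of monic polynomials. Let $Y$ be the normalisation of $\mathbb P^n$ in the function field of $\mathbb A^1\times C$. It is finite over $\mathbb P^n$, so the action on $Y$ is regular.

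By the Gysin sequence, the top weight part of $H^{r+4}_c(\mathbb A^1\times C)$ is $H^r_{\rm prim}(M)(-2)$. It injects into $\operatorname{gr}^W_{r+4}H^{r+4}(Y)$, because $H^{r+3}$ of the closed complement has weights at most $r+3$.

For an elliptic curve $M$, we get a normal threefold with a regular action and $H^5\neq0$. So the sheaves $\mathcal H^j$ with $j\ne0$ cannot be omitted from Theorem 1.3.

**Example 5.6.** Let $e$ act on $\mathbb P^5$ by a single Jordan block, and let $Y$ be the invariant quadric cone
$$2z_1z_5-2z_2z_4+z_3^2=0.$$
In the chart $z_0=1$, the zero scheme of $e$ on $\mathbb P^5$ is given by $z_k=z_1^k$ and $z_1^6=0$. It lies in $Y$ and has length $6$, while $\dim H^*(Y)=5$.

Theorem 1.2 locates the missing relation. The cone $Y$ is normal, and $\Omega^1_Y$ is reflexive. Let $Q^3$ be the base quadric. By the formula for cones in [SVV] and the computation of twisted forms on quadrics in [Sn], the only higher Du Bois sheaves are $\mathcal H^1(\underline\Omega^2_Y)$ and $\mathcal H^1(\underline\Omega^3_Y)$. Each is isomorphic to
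$$H^1(Q^3,\Omega^2(1))=\mathbb C.$$
The missing relation is the image of $\mathcal H^1(\underline\Omega^2_Y)$ under the second differential of the spectral sequence of Proposition 3.1(1). It is thus caused by the failure of Bott vanishing on $Q^3$.

**Example 5.7.** Let $Y$ be any projective toric variety with torus $T$, and take $S=\mathfrak t$. On the affine chart of a cone $\sigma$, the component of $\Omega^{[p]}_Y$ of character $u\in\sigma^\vee$ is $\bigwedge^p\tau^\perp$, where $\tau=\sigma\cap u^\perp$ [Da, §4].

In that character, $\mathcal K_{\mathfrak t}(Y)$ is the Koszul resolution of $\mathbb C[\operatorname{span}\tau]$. This is also the corresponding component of the coordinate ring of the reduced zero scheme
$$\mathcal Z_{\rm red}=\bigcup_\tau\operatorname{span}(\tau)\times\overline{O_\tau},$$
where $O_\tau$ is the orbit of $\tau$. Hence
$$H^*_T(Y)\cong\bigoplus_jH^j(\mathcal Z_{\rm red},\mathcal O).$$
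Here the odd equivariant cohomology appears as higher coherent cohomology of an ordinary scheme.

## 6. Further directions and open problems

Contraction also acts on the graded de Rham complex of an equivariant mixed Hodge module. We expect a version of Theorem 1.2 with such coefficients, and in particular for intersection cohomology. We also expect versions for K-theory and elliptic cohomology, with fixed point schemes in place of zero schemes. None of these is proved here.

**Problem 6.1.** Can a projective variety with rational singularities, and an additive action with one fixed point, have odd cohomology? Rational singularities are Du Bois, so by Theorem 1.4 its dimension would be at least four.

Hu and Wu [HW] proved that a smooth projective variety with such an action is rational. We have not been able to answer the following stronger question.

**Problem 6.2.** Does every smooth projective variety with an additive action with one fixed point degenerate equivariantly to a smooth variety with a regular $B_2$-action?

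## References

- [AC] E. Akyildiz, J. B. Carrell, *Cohomology of projective varieties with regular SL₂ actions*, Manuscripta Math. 58 (1987).
- [ACL] E. Akyildiz, J. B. Carrell, D. I. Lieberman, *Zeros of holomorphic vector fields on singular spaces and intersection rings of Schubert varieties*, Compositio Math. 57 (1986).
- [At] M. F. Atiyah, *Complex analytic connections in fibre bundles*, Trans. Amer. Math. Soc. 85 (1957).
- [Bo] R. Bott, *Vector fields and characteristic numbers*, Michigan Math. J. 14 (1967).
- [BC] M. Brion, J. B. Carrell, *The equivariant cohomology ring of regular varieties*, Michigan Math. J. 52 (2004).
- [Ca] J. B. Carrell, *Deformation of the nilpotent zero scheme and the intersection ring of invariant subvarieties*, J. Reine Angew. Math. 460 (1995).
- [CK] J. B. Carrell, K. Kaveh, *On the equivariant cohomology of subvarieties of a 𝔅-regular variety*, arXiv:0809.1136.
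- [CKP] J. B. Carrell, K. Kaveh, V. Puppe, *Vector fields, torus actions and equivariant cohomology*, arXiv:math/0503004.
- [CL1] J. B. Carrell, D. I. Lieberman, *Holomorphic vector fields and Kaehler manifolds*, Invent. Math. 21 (1973).
- [CL2] J. B. Carrell, D. I. Lieberman, *Vector fields and Chern numbers*, Math. Ann. 225 (1977).
- [Da] V. I. Danilov, *The geometry of toric varieties*, Russian Math. Surveys 33 (1978).
- [D1] P. Deligne, *Théorème de Lefschetz et critères de dégénérescence de suites spectrales*, Publ. Math. IHÉS 35 (1968).
- [D2] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971), 44 (1974).
- [DB] P. Du Bois, *Complexe de de Rham filtré d'une variété singulière*, Bull. Soc. Math. France 109 (1981).
- [GNPP] F. Guillén, V. Navarro Aznar, P. Pascual Gainza, F. Puerta, *Hyperrésolutions cubiques et descente cohomologique*, Lecture Notes in Math. 1335 (1988).
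- [HR] T. Hausel, K. Rychlewicz, *Spectrum of equivariant cohomology as a fixed point scheme*, arXiv:2212.11836.
- [HW] W. Hu, P. Wu, *Holomorphic vector fields and rationality*, arXiv:1911.04717, revised version.
- [KK] J. Kollár, S. Kovács, *Log canonical singularities are Du Bois*, J. Amer. Math. Soc. 23 (2010).
- [Kol] J. Kollár, *Lectures on resolution of singularities*, Ann. of Math. Stud. 166 (2007).
- [Kos] B. Kostant, *Lie group representations on polynomial rings*, Amer. J. Math. 85 (1963).
- [PS] C. Peters, J. Steenbrink, *Mixed Hodge structures*, Springer (2008).
- [PSV] M. Popa, W. Shen, A. D. Vo, *Injectivity and vanishing for the Du Bois complexes of isolated singularities*, arXiv:2409.18019.
- [R1] K. Rychlewicz, *Equivariant cohomology and rings of functions*, PhD thesis, arXiv:2407.14659.
- [R2] K. Rychlewicz, *Variations on cohomology rings and zero schemes*, arXiv:2510.17493.
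- [SVV] W. Shen, S. Venkatesh, A. D. Vo, *On k-Du Bois and k-rational singularities*, arXiv:2306.03977.
- [Sn] D. Snow, *Cohomology of twisted holomorphic forms on Grassmann manifolds and quadric hypersurfaces*, Math. Ann. 276 (1986).
- [Su] H. Sumihiro, *Equivariant completion*, J. Math. Kyoto Univ. 14 (1974).
- [Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000).
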